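\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sa}{\mathsf a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
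\renewcommand{\Im}{\operatorname{Im}}

\title[Weak line defects in irrational directions]{Absolutely continuous guided spectrum from weak line defects -- irrational directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with waves guided by a straight line defect in a planar periodic medium when the slope of the line is irrational, so that no translation symmetry is left. The medium is described by a divergence type operator whose coefficients may jump. For almost every slope and every position of the line, we show that a weak attractive defect of strength $\eps$ creates spectrum in an interval of length of order $\eps^2$ next to a non-degenerate edge of a band gap. We prove that this spectrum is purely absolutely continuous outside a layer of width $o(\eps^2)$ at the edge. The edge may be attained at any finite number of quasi-momenta.
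\end{abstract}

\maketitle

\section{Introduction}

A periodic medium, such as a photonic crystal or a semiconductor, can be turned into a waveguide by altering it along a line. Waves with frequency in a band gap cannot enter the bulk and are expected to travel along the defect. If the line is parallel to a lattice vector, Bloch's theorem turns the guided waves into eigenfunctions on a strip. Their existence was studied in \cite{AS,KO}, their number for weak defects was determined in \cite{BHPRW}, and the absence of bound states for a Helmholtz model was proved in \cite{HR}.

For a line of irrational slope this reduction is not available. A wave running along the defect meets a quasi-periodic medium, which can reflect it at a dense set of wave numbers. It is then unclear whether spectrum in the gap belongs to travelling or to trapped states. In the setting of a tight-binding half-plane, Fefferman, Fliss and Weinstein \cite[Section 1.2]{FFW} list the long time dynamics near an irrational edge as an open problem. Gontier \cite{Go} showed that an irrational cut fills the gaps with spectrum. Amenoagbadji and Weinstein \cite{AW} analyse irrational domain walls in honeycomb media and comment on the question of the spectral type. For Hall insulators, an index forces absolutely continuous edge spectrum \cite{BW}. We know of no earlier proof that an ordinary line defect of irrational slope, which has no such protection, produces any absolutely continuous spectrum in a gap.

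In this paper we give such a proof for weak defects and almost every slope. Let $\Lambda$ be the upper edge of the gap and $\eps$ the strength of the defect. We show that the new spectrum is asymptotically dense in $[\Lambda-\beta\eps^2,\Lambda]$, with an explicit $\beta>0$. For each $\delta>0$ and small $\eps$ it is purely absolutely continuous below $\Lambda-\delta\eps^2$. Wave packets with these energies therefore stay near the line and escape to infinity along it. The periodic coefficients need only be bounded, so piecewise constant photonic crystals are included, but the transverse profile of the defect is smooth. We do not determine the spectral type in the remaining layer $(\Lambda-\delta\eps^2,\Lambda)$, nor for Liouville slopes.

The paper is organised as follows. Section \ref{sec:op} introduces the operators and a Birman-Schwinger reformulation. In section \ref{sec:FB} we extract the singular part of the resolvent at the band edge, and section \ref{sec:prep} averages it along the line. The guided spectrum is located in section \ref{sec:loc}. Section \ref{sec:coc} reduces the problem exactly to a quasi-periodic recursion in $\C^m$. Section \ref{sec:ac} excludes singular spectrum and ends with the main statement (Theorem \ref{thm:all}). The proof of an almost reducibility result is deferred to Appendix \ref{app}.

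We note the origin of some of our tools. The use of Floquet-Bloch theory in $H^{-1}$ for discontinuous coefficients, and the separation of the band edge Bloch waves from a bounded remainder in the Birman-Schwinger operator, are as in \cite{BHPW,BHPRW}; see also \cite{Si}. Purely absolutely continuous spectrum for small quasi-periodic potentials on the line is due to Eliasson \cite{El1}; see \cite{WXZ} for finite range operators. Playing H\"older continuity of a measure against the size of an exceptional set of energies is the strategy of \cite{Av,WXYZ}. There the exceptional set is controlled by a rotation number or by a transversality condition. Neither is at our disposal, and Lemma \ref{lem:G} takes their place.

\section{The operator theoretic setting}\label{sec:op}

We write $x=(x_1,x_2)$ and take $\Omega=(0,1)^2$ as the cell of periodicity; other lattices reduce to this one by a linear change of variables. Put $\sD u=(u,\partial_1u,\partial_2u)$. Then $\sD$ maps $H^1(\R^2)$ into $L^2(\R^2,\C^3)$, and its adjoint $\sD^*$ maps $L^2(\R^2,\C^3)$ into $H^{-1}(\R^2)$. The defect lies along the line $y=0$, where
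\[
y=y_\theta(x)=\theta+\alpha x_1-x_2 .
\]
Here $\alpha$ is the slope and $\theta\in\R$ fixes the position of the line. The unperturbed and the perturbed operator are
\[
\fL_0=\sD^*\sa_0\sD,\qquad \fL=\fL_0-\eps\,\sD^*M\sD,\qquad M=w(y)\,\sa_1(x).
\]

\begin{assumption}\label{as:coeff}
The following conditions are in force in all sections.
\begin{enumerate}
\item[(i)] $\sa_0$ and $\sa_1$ are bounded, measurable, $\Z^2$-periodic functions with values in the Hermitian $3\times3$ matrices.
\item[(ii)] The lower right $2\times2$ block of $\sa_0$ is uniformly positive definite.
\item[(iii)] $w\in C_c^\infty(\R)$ is real and $\int w=1$.
\end{enumerate}
\end{assumption}

The choice $\sa_0=\diag(V,1,1)$ gives a Schr\"odinger operator. The choice $\sa_0=\diag(0,a,a)$, with $1/a$ the permittivity, describes TE-modes. For small $\eps>0$ both operators are given by closed semibounded forms on $H^1(\R^2)$, and we use the same symbols for their self-adjoint realisations in $L^2(\R^2)$. Their resolvents extend to bounded maps $H^{-1}\to H^1$.

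Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ on the support of $w$, and let $\chi$ also denote multiplication by $\chi(y)$. For $z\notin\spec\fL_0$ set
\[
R_0(z)=(\fL_0-z)^{-1},\qquad \cR(z)=\sD R_0(z)\sD^*,\qquad K=K_\theta(z)=\eps M\cR(z)\chi .
\]

\begin{lemma}\label{lem:BS}
A point $z\notin\spec\fL_0$ lies outside $\spec\fL$ if and only if $1-K$ is invertible on $L^2(\R^2,\C^3)$. In that case, with $F(z)=\eps\chi\sD(\fL-z)^{-1}\sD^*\chi$,
\begin{gather}
(1-K)^{-1}=1+MF,\qquad F=\eps\chi\cR\chi\,(1-K)^{-1},\label{eq:F}\\
(\fL-z)^{-1}=R_0+\eps R_0\sD^*\chi\,(1-K)^{-1}M\sD R_0 .\label{eq:res}
\end{gather}
In particular, $\norm{(1-K)^{-1}}\le C/|\Im z|$ for non-real $z$ in a bounded set.
\end{lemma}

\begin{proof}
With $X=\eps M\sD$ and $Y=\sD^*\chi$ we have $\fL=\fL_0-YX$ and $K=XR_0Y$. The operator $1-R_0YX$ is invertible on $H^1$ exactly when $1-XR_0Y$ is invertible, and the formulae are the usual resolvent identities. The last assertion follows from \eqref{eq:F} and self-adjointness.
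\end{proof}

Although $K_\theta$ commutes with no translation, the shifts $T_1v=v(\cdot+(1,0))$ and $T_2v=v(\cdot-(0,1))$ satisfy
\begin{equation}\label{eq:cov}
T_1K_\theta=K_{\theta+\alpha}T_1,\qquad T_2K_\theta=K_{\theta+1}T_2 .
\end{equation}

\section{Floquet-Bloch analysis at the band edge}\label{sec:FB}

Let $(\Lambda_0,\Lambda)$ be a gap of $\spec\fL_0$, where $\Lambda_0=-\infty$ is allowed, and fix $\Lambda_*\in(\Lambda_0,\Lambda)$.

\begin{assumption}\label{as:edge}
$\Lambda$ is a Bloch eigenvalue of $\fL_0$ for only finitely many quasi-momenta $k_1,\dots,k_q$ modulo $2\pi\Z^2$. At each $k_j$ it is simple, and the corresponding band function $\lambda_j$ has a non-degenerate minimum there.
\end{assumption}

\begin{remark}
For Schr\"odinger operators this always holds at the bottom of the spectrum \cite{KS}. It holds at all gaps for a residual set of bounded potentials \cite[Theorem 1.1]{TY}.
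\end{remark}

We write $k=(k^{(1)},k^{(2)})$. Near $k_j$ we use the coordinates $k=k_j+(\xi+\alpha t,-t)$, so that $\xi$ is dual to $x_1$ and $t$ is dual to $y$. Then
\[
\lambda_j(k)=\Lambda+Q_j(\xi,t)+O(|\xi|^3+|t|^3),\qquad Q_j(\xi,t)=a_j(t-c_j\xi)^2+b_j\xi^2,
\]
with $a_j,b_j>0$. Let $\psi_j$ be the Bloch function at $k_j$, normalised in $L^2(\Omega)$, so that $\psi_j(x+n)=e^{ik_j\cdot n}\psi_j(x)$ for $n\in\Z^2$. Define
\begin{equation}\label{eq:beta}
\gamma_j=\int_\Omega\langle\sa_1\sD\psi_j,\sD\psi_j\rangle\,dx,\qquad
\beta_j=\frac{\max(\gamma_j,0)^2}{4a_j},\qquad \beta=\max_j\beta_j ,
\end{equation}
and $\gamma=\diag(\gamma_1,\dots,\gamma_q)$.

\begin{assumption}\label{as:sign}
The defect is attractive, i.e.\ $\gamma_j>0$ for at least one $j$.
\end{assumption}

Energies near the edge are written as $z=\Lambda-\eps^2\zeta$. Fix $\zeta_0>0$, let $|\zeta-\zeta_0|<\zeta_0/2$, and choose $\sigma>0$ with $Q_j(\sigma,0)\le\zeta_0/4$ for all $j$. Constants may depend on $\zeta_0$ and $\sigma$. For $\varsigma\in\{-\sigma,0,\sigma\}$ we introduce the weighted spaces
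\[
\cH_\varsigma=e^{\varsigma\eps x_1}L^2(\R^2,\C^3),\qquad \cE_\varsigma=e^{\varsigma s}L^2(\R,\C^q),
\]
where $s$ plays the role of $\eps x_1$. All pairings and adjoints refer to the unweighted inner products. A Fourier multiplier $f(D)$ acts on $\cE_\varsigma$ through the values of $f$ on the line $\Im\omega=-\varsigma$. The relevant multiplier is $g=\diag(g_1,\dots,g_q)$ with
\[
g_j(\omega)=\frac1{2\pi}\int_\R\frac{dt}{Q_j(\omega,t)+\zeta}=\frac1{2\sqrt{a_j(b_j\omega^2+\zeta)}} .
\]
It is holomorphic and $O((1+|\omega|)^{-1})$ for $|\Im\omega|\le\sigma$. In this strip,
\begin{equation}\label{eq:zeros}
\gamma_jg_j(\omega)=1\quad\Longleftrightarrow\quad \gamma_j>0\ \text{ and }\ b_j\omega^2+\zeta=\beta_j .
\end{equation}

Let $\one_n$ be the indicator function of the column $n\le x_1<n+1$. Put $\Psi_j=e^{-ik_j^{(2)}\theta}\sD\psi_j$ and
\[
J\phi=J_\theta\phi=\chi(y)\sum_{n\in\Z}\sum_{j=1}^q\Big(\eps^{-1/2}\int_{\eps n}^{\eps(n+1)}\phi_j(s)\,ds\Big)\one_n\Psi_j .
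\]
The support of $\chi(y)$ meets a bounded number of cells in each column. Hence $J:\cE_\varsigma\to\cH_\varsigma$ and $J^*:\cH_\varsigma\to\cE_\varsigma$ are bounded uniformly in $\eps$ and $\theta$, and so is each of their $\theta$-derivatives. The phase in $\Psi_j$ gives
\begin{equation}\label{eq:Jcov}
T_2J_\theta=J_{\theta+1},\qquad T_1J_\theta\phi=J_{\theta+\alpha}\,\diag\big(e^{ik_j\cdot(1,\alpha)}\big)\,\phi(\cdot+\eps).
\end{equation}

\begin{prop}\label{prop:FB}
\begin{enumerate}
\item[(i)] For small $\eps$, the operator $\cR(z)$ extends from compactly supported functions to a bounded operator on $\cH_\varsigma$, holomorphic in $z$. Uniformly in $\theta$ and $\zeta$,
\[
\norm{\eps\chi\cR(z)\chi-Jg(D)J^*}_{\cH_\varsigma\to\cH_\varsigma}\le C\eps|\log\eps| .
\]
\item[(ii)] For $E\in[\Lambda_*,\Lambda)$ we have $\norm{\chi\cR(E)\chi}_{\cH_0\to\cH_0}\le C(\Lambda-E)^{-1/2}$.
\end{enumerate}
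\end{prop}

\begin{proof}
By \eqref{eq:Jcov} we may assume $0\le\theta\le1$. Under the Floquet transform $\tilde v(k)=\sum_{n\in\Z^2}e^{-ik\cdot n}v(\cdot+n)|_\Omega$, the operator $\cR(z)$ has the fibres
\[
\cR(k,z)=e^{ik\cdot x}\,\sD_k\big(\sD_{\bar k}^*\sa_0\sD_k-z\big)^{-1}\sD_{\bar k}^*\,e^{-ik\cdot x},\qquad \sD_k=(1,\nabla+ik).
\]
The operator in brackets maps $H^1$ to $H^{-1}$ on the torus and is a polynomial in $(k,z)$. Let $U_j=\{|\Re\xi|<r,\ |t|<r\}$ with $r$ small, and let $|z-\Lambda|$ and $|\Im k|$ be small. By analytic perturbation theory \cite{Ka}, $\cR(k,z)$ is holomorphic and bounded outside the sets $U_j$, while in $U_j$
\[
\cR(k,z)=\frac{\Pi_j(k)}{\lambda_j(k)-z}+O(1),\qquad \Pi_j(k_j)=\langle\cdot,\Psi_j\rangle_{L^2(\Omega)}\Psi_j ,
\]
with $\Pi_j$ and the remainder holomorphic. For real $t$ and $|\Im\xi|\le\sigma\eps$, the choice of $\sigma$ gives $\Re(Q_j(\xi,t)+\eps^2\zeta)\ge Q_j(\Re\xi,t)+\eps^2\zeta_0/4$. If $r$ and $\eps$ are small, it follows that $|\lambda_j(k)-z|\ge c(|\xi|^2+t^2+\eps^2)$, and so
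\begin{equation}\label{eq:fibre}
\cR(k,z)=\frac{\Pi_j(k_j)}{Q_j(\xi,t)+\eps^2\zeta}+O\Big(\frac1{|t|+\eps}\Big)\quad\text{in }U_j .
\end{equation}
Thus $\cR(k,z)$ is holomorphic and periodic for $|\Im k^{(1)}|\le\sigma\eps$. For compactly supported $v,v'$ a shift of the contour yields
\begin{equation}\label{eq:planch}
\langle\cR(z)v,v'\rangle=\frac1{4\pi^2}\int_{\Im k=(-\varsigma\eps,0)}\langle\cR(k,z)\tilde v(k),\tilde v'(\bar k)\rangle\,dk ,
\end{equation}
where $\Re k$ runs through the Brillouin zone. This proves boundedness and holomorphy on $\cH_\varsigma$.

Now let $v=\chi u$ and $v'=\chi u'$, where $u$ and $u'$ have norm one in $\cH_\varsigma$ and $\cH_{-\varsigma}$ respectively. In the coordinates $(\xi,t)$,
\[
\tilde v(\xi,t)=\sum_{n_1}e^{-i\xi n_1}\sum_{n_2}e^{-ik_j\cdot n-it(\alpha n_1-n_2)}v(\cdot+n).
\]
The inner sum has a bounded number of non-zero terms, and $\alpha n_1-n_2$ is bounded for these. Parseval's identity in $\xi$ gives, for every real $t$,
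\begin{equation}\label{eq:trace}
\int\norm{\tilde v(\xi,t)}^2d\xi\le C,\qquad \int\norm{\tilde v(\xi,t)-\tilde v(\xi,0)}^2d\xi\le Ct^2 .
\end{equation}
The integrals are over one period of the line $\Im\xi=-\varsigma\eps$. The same bounds hold for $\tilde v'(\bar\xi,t)$.

We multiply \eqref{eq:planch} by $\eps$. The complement of the $U_j$ contributes $O(\eps)$. By \eqref{eq:trace}, dropping the remainder in \eqref{eq:fibre} and setting $t=0$ in $\tilde v$ and $\tilde v'$ costs at most $C\eps\int_{-r}^r(|t|+\eps)^{-1}dt$. Extending the $t$-integral to $\R$ then costs $O(\eps)$. Put
\[
h_j(\xi)=\langle\tilde v(\xi,0),\Psi_j\rangle_{L^2(\Omega)}=\sum_{n\in\Z}e^{-i\xi n}\langle v,\one_n\Psi_j\rangle ,
\]
and define $h_j'$ from $v'$ in the same way. We have obtained
\[
\eps\langle\cR(z)v,v'\rangle=\frac1{2\pi}\sum_j\int_{|\Re\xi|<r}g_j(\xi/\eps)\,h_j(\xi)\overline{h_j'(\bar\xi)}\,d\xi+O(\eps|\log\eps|).
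\]
On the other hand, $J^*u$ and $J^*u'$ are step functions, and Plancherel's theorem gives
\[
\langle g(D)J^*u,J^*u'\rangle=\frac1{2\pi}\sum_j\int_{\Im\xi=-\varsigma\eps}g_j(\xi/\eps)\,h_j(\xi)\overline{h_j'(\bar\xi)}\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^2d\xi .
\]
Since $|g_j(\xi/\eps)|\le C\eps/|\xi|$ and $h_j,h_j'$ are periodic, the two integrals differ by $O(\eps)$. This proves (i).

For (ii), take $\varsigma=0$. The fibres $\cR(k,E)$ are bounded outside the $U_j$ and are $O((t^2+\Lambda-E)^{-1})$ in $U_j$. The claim follows from \eqref{eq:planch} and \eqref{eq:trace}.
\end{proof}

Applying (i) with a wider cut-off $\chi$, we also find that $K_\theta(z)$ is smooth in $\theta$ with
\begin{equation}\label{eq:Kder}
\norm{\partial_\theta^lK_\theta(z)}_{\cH_\varsigma\to\cH_\varsigma}\le C_l\qquad(l\ge0),
\end{equation}
uniformly in $\eps$, $\theta$ and $\zeta$.

\section{Preparatory results}\label{sec:prep}

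We next average the defect along the line. This needs a mild condition on the slope, which implies that $\alpha$ is irrational and excludes only countably many values.

\begin{assumption}\label{as:nr}
For $n\in\Z^2$ and $1\le j,j'\le q$ we have $(k_{j'}-k_j+2\pi n)\cdot(1,\alpha)\ne0$ unless $j=j'$ and $n=0$.
\end{assumption}

\begin{lemma}\label{lem:av}
Let the multipliers $f_1,f_2$ be $O((1+|\omega|)^{-1})$ on the line $\Im\omega=-\varsigma$. Then, uniformly in $\theta$,
\[
\norm{f_1(D)(J^*MJ-\gamma)f_2(D)}_{\cE_\varsigma\to\cE_\varsigma}\to0\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the matrix with entries $(\Gamma_n)_{jj'}=\int\one_n\langle M\Psi_{j'},\Psi_j\rangle\,dx$. Write $k=k_{j'}-k_j$ and $t_\nu=k^{(2)}+2\pi\nu$. Splitting the column into cells and using Poisson summation, we get
\[
(\Gamma_n)_{jj'}=\sum_{\nu\in\Z}e^{in(k^{(1)}+\alpha t_\nu)}\,\hat w(t_\nu)\int_\Omega e^{it_\nu y}\langle\sa_1\Psi_{j'},\Psi_j\rangle\,dx ,
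\]
where $\hat w(t)=\int w(y)e^{-ity}dy$. The series converges absolutely, uniformly in $\theta$. By Assumption \ref{as:nr}, the exponential is independent of $n$ only if $j=j'$ and $\nu=0$, and that term equals $\gamma_j$. Summing geometric series, we see that the bounded function $\Delta(s)=\Gamma_{\lfloor s/\eps\rfloor}-\gamma$ has integrals over intervals of length at most one which tend to zero uniformly as $\eps\to0$.

Let $\phi$ and $\tilde\phi$ have norm one in $e^{\varsigma s}H^1(\R,\C^q)$ and $e^{-\varsigma s}H^1(\R,\C^q)$ respectively. Poincar\'e's inequality on the intervals $(\eps n,\eps(n+1))$ gives
\[
\langle(J^*MJ-\gamma)\phi,\tilde\phi\rangle=\int_\R\langle\Delta(s)\phi(s),\tilde\phi(s)\rangle\,ds+O(\eps).
\]
Integrating by parts on each unit interval and summing shows that the right hand side is $o(1)$, uniformly in $\phi$ and $\tilde\phi$. Finally, $f_2(D)$ and $f_1(D)^*$ map $\cE_\varsigma$ and $\cE_{-\varsigma}$ boundedly into these two Sobolev spaces.
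\end{proof}

From now on we write $g$ for $g(D)$, and likewise for other multipliers.

\begin{lemma}\label{lem:inv}
Fix $\zeta$ and suppose that none of the functions $1-\gamma_jg_j$ vanishes on $\Im\omega=-\varsigma$. For small $\eps$, all $\theta$ and all $\zeta'$ in a fixed neighbourhood of $\zeta$, the operator $1-K_\theta(\Lambda-\eps^2\zeta')$ is invertible on $\cH_\varsigma$, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
Let $f=g(1-\gamma g)^{-1}$, so that $f-g=g\gamma f$. Then
\[
(1-MJgJ^*)(1+MJfJ^*)=1-MJ\,g(J^*MJ-\gamma)f\,J^* ,
\]
and the product in the opposite order has the same form with $f$ and $g$ exchanged. Both products tend to $1$ by Lemma \ref{lem:av}. By Proposition \ref{prop:FB},
\begin{equation}\label{eq:Kapp}
K_\theta(\Lambda-\eps^2\zeta')=MJgJ^*+O\big(\eps|\log\eps|+|\zeta'-\zeta|\big),
\end{equation}
and a Neumann series completes the proof.
\end{proof}

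\section{Location of the guided spectrum}\label{sec:loc}

\begin{theorem}\label{thm:loc}
Let Assumptions \ref{as:coeff}--\ref{as:nr} hold and let $\delta>0$. For sufficiently small $\eps$ and all $\theta$, the operator $\fL$ has no spectrum in $[\Lambda_*,\Lambda-(\beta+\delta)\eps^2]$, and every point of $[\Lambda-\beta\eps^2,\Lambda]$ lies within $\delta\eps^2$ of $\spec\fL$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:FB} (ii) there is $\zeta_1$ such that $\norm{K(E)}<1$ for $\Lambda_*\le E\le\Lambda-\zeta_1\eps^2$. By \eqref{eq:zeros}, Lemma \ref{lem:inv} applies with $\varsigma=0$ at every $\zeta=\zeta_0\in[\beta+\delta,\zeta_1]$. The first assertion follows from compactness and Lemma \ref{lem:BS}.

For the second, it is enough to treat one energy $E=\Lambda-\eps^2\zeta_0$ with $0<\zeta_0<\beta$, and $\delta<\zeta_0/2$. Suppose that $\dist(E,\spec\fL)>\delta\eps^2$ along a sequence of pairs $(\eps,\theta)$ with $\eps\to0$. Put $z=E+i\delta\eps^2$. By Lemma \ref{lem:inv} and \eqref{eq:F}, $F(z)$ is uniformly bounded. For $\lambda\in\spec\fL$ we have
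\[
\Big|\frac1{\lambda-E}-\frac1{\lambda-z}\Big|\le\sqrt2\,\Im\frac1{\lambda-z}.
\]
Since $F(E)$ is self-adjoint, the spectral theorem gives $\norm{F(E)}\le3\norm{F(z)}$. Hence $(1-K(E))^{-1}$ is uniformly bounded.

Let $\phi\in H^1(\R,\C^q)$ be fixed, let $v=MJ\phi$, and take $g$ at $\zeta_0$. Lemma \ref{lem:av} and \eqref{eq:Kapp} give
\[
gJ^*v=g\gamma\phi+o(1),\qquad (1-K(E))v=MJ(1-g\gamma)\phi+o(1).
\]
In the limit we obtain $\norm{g\gamma\phi}\le C\norm{(1-g\gamma)\phi}$, with $C$ independent of $\phi$. This is impossible, because some $1-\gamma_jg_j$ has a real zero.
\end{proof}

\section{Reduction to a quasi-periodic recursion}\label{sec:coc}

Fix $\zeta_0\in(0,\beta]$. In this section $g$ is always taken at $\zeta=\zeta_0$. Using \eqref{eq:zeros}, we decrease $\sigma$ so that all zeros of the functions $1-\gamma_jg_j$ in $|\Im\omega|\le\sigma$ are real. We work in the spaces of slowly growing functions
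\[
\cH=\cH_\sigma+\cH_{-\sigma}=\cosh(\sigma\eps x_1)L^2,\qquad \cE=\cE_\sigma+\cE_{-\sigma}=\cosh(\sigma s)L^2 .
\]
The operators $K$, $g$, $J$ and $J^*$ are defined consistently on the two summands. They therefore act on the sums, and the estimates above carry over.

The operator $1-g\gamma$ is invertible on $\cE_{\pm\sigma}$, hence surjective on $\cE$. If $\beta_j<\zeta_0$, then $1-\gamma_jg_j$ and its reciprocal are bounded and holomorphic in the strip. If $\beta_j\ge\zeta_0$, then $1-\gamma_jg_j$ is such a function times $(b_j\omega^2+\zeta_0-\beta_j)(\omega+2i\sigma)^{-2}$. So the kernel of $1-g\gamma$ in $\cE$ is given by $\phi_j=0$ in the first case and by $-b_j\phi_j''=(\beta_j-\zeta_0)\phi_j$ in the second. Its dimension is
\[
m=2\,\#\{j:\beta_j\ge\zeta_0\}\ge2 .
\]
Choose a basis of the kernel in which every element has only one non-zero component. Regard it as a map $\phi_*:\C^m\to\cE$, and let $\ell:\cE\to\C^m$ be a bounded left inverse. By the open mapping theorem,
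\begin{equation}\label{eq:apriori}
\norm\phi_\cE\le C\norm{(1-g\gamma)\phi}_\cE+C|\ell\phi| .
\end{equation}
Let $\cN_\theta(z)$ be the kernel of $1-K_\theta(z)$ in $\cH$, and put $\ell_\theta=\ell gJ_\theta^*$ and $\T=\R/\Z$.

\begin{prop}\label{prop:coc}
Let $l\in\N$ and $\delta_0>0$. There is $\varrho>0$ such that the following holds for small $\eps$ and all $z$ in the disc $U=\{\Lambda-\eps^2\zeta:|\zeta-\zeta_0|<2\varrho\}$.
\begin{enumerate}
\item[(i)] $1-K_\theta(z)$ has inverses $G_\pm$ on $\cH_{\pm\sigma}$, holomorphic in $z$.
\item[(ii)] There are uniformly bounded isomorphisms $\Phi_\theta(z):\C^m\to\cN_\theta(z)$, holomorphic in $z$ and smooth in $\theta$, with $\ell_\theta\Phi_\theta=1$ and
\begin{equation}\label{eq:coc}
T_2\Phi_\theta=\Phi_{\theta+1},\qquad T_1\Phi_\theta=\Phi_{\theta+\alpha}A(z,\theta).
\end{equation}
\item[(iii)] The map $z\mapsto A(z,\cdot)\in C^l(\T,\C^{m\times m})$ is holomorphic, and there is a constant unitary matrix $A_*$ with $\norm{A(z,\cdot)-A_*}_{C^l}\le\delta_0$.
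\end{enumerate}
\end{prop}

\begin{proof}
Here $o(1)$ refers to $\eps,\varrho\to0$ and is uniform in $\theta$ and $z\in U$. Lemma \ref{lem:inv} gives (i), with uniform bounds. Hence $G=G_+\one_{\{x_1\ge0\}}+G_-\one_{\{x_1<0\}}$ is a uniformly bounded right inverse of $1-K$ on $\cH$, and
\[
\tilde\Phi_\theta=\big(1-G(1-K)\big)MJ\phi_*
\]
maps $\C^m$ into $\cN_\theta(z)$. Since $\phi_*=g\gamma\phi_*$, Lemma \ref{lem:av} gives
\begin{equation}\label{eq:fix}
gJ^*MJ\phi_*=\phi_*+o(1).
\end{equation}
With \eqref{eq:Kapp} this implies $(1-K)MJ\phi_*=o(1)$. Therefore $\tilde\Phi_\theta=MJ\phi_*+o(1)$ and $\ell_\theta\tilde\Phi_\theta=1+o(1)$. We set $\Phi_\theta=\tilde\Phi_\theta(\ell_\theta\tilde\Phi_\theta)^{-1}$.

To see that $\Phi_\theta$ is onto, let $v\in\cN_\theta(z)$ have norm one and put $\phi=gJ^*v$. Then $v=Kv=MJ\phi+o(1)$. Applying $gJ^*$ and Lemma \ref{lem:av}, we get $\phi=g\gamma\phi+o(1)$. Now \eqref{eq:apriori} gives $1\le C|\ell_\theta v|+o(1)$. Thus $\ell_\theta$ is injective on $\cN_\theta(z)$, and $\Phi_\theta$ is its inverse.

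The shift $T_2$ preserves the weights and the half-planes $\{x_1\ge0\}$, $\{x_1<0\}$. So \eqref{eq:cov} and \eqref{eq:Jcov} give $\ell_{\theta+1}T_2=\ell_\theta$ and the first identity in \eqref{eq:coc}. As $T_1$ maps $\cN_\theta$ onto $\cN_{\theta+\alpha}$, the second identity holds with
\[
A(z,\theta)=\ell_{\theta+\alpha}T_1\Phi_\theta(z),
\]
which is $1$-periodic in $\theta$. We have $\phi_*(\cdot+\eps)=\phi_*+o(1)$. By the choice of basis, $\diag(e^{ik_j\cdot(1,\alpha)})\phi_*=\phi_*A_*$ with a diagonal unitary matrix $A_*$. Hence \eqref{eq:Jcov} and \eqref{eq:fix} yield $A=A_*+o(1)$ in $C^0$. By \eqref{eq:Kder}, every $\theta$-derivative of $G_\pm$, $\Phi_\theta$ and $A$ is bounded uniformly in $\eps$ and $z$. Interpolation between $C^0$ and $C^{l+1}$ proves (iii).
\end{proof}

For the rest of this section $\eps$ and $\theta$ are fixed, and constants may depend on them. On $\ell^2(\Z,\C^m)$ we define
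\[
(\cD(z)c)_n=c_n-A\big(z,\theta+(n-1)\alpha\big)\,c_{n-1}.
\]
If $\cD(z)$ is invertible, $\cG(z)$ denotes the $m\times m$ block of $\cD(z)^{-1}$ with indices $(0,0)$. The maps $\Phi^{(n)}=T_1^{-n}\Phi_{\theta+n\alpha}$ take values in $\cN_\theta(z)$. By \eqref{eq:coc},
\begin{equation}\label{eq:tel}
\Phi^{(n)}c_n-\Phi^{(n-1)}c_{n-1}=\Phi^{(n)}(\cD c)_n,\qquad \norm{\one_{n'}\Phi^{(n)}}_{\C^m\to L^2}\le Ce^{\sigma\eps|n-n'|}.
\end{equation}
The next lemma transfers the self-adjointness of $\fL$ to the recursion.

\begin{lemma}\label{lem:hyp}
For $z$ in a compact subset of $U$ with $\Im z>0$,
\[
\norm c\le\frac C{\Im z}\,\norm{\cD(z)c}\qquad\big(c\in\ell^2(\Z,\C^m)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $c$ has finite support. Put $d=\cD c$. By \eqref{eq:tel},
\[
v:=\sum_n\one_n\Phi^{(n)}c_n=\sum_n\one_{\{x_1\ge n\}}\Phi^{(n)}d_n .
\]
Thus $(1-K)v=\sum_n\Xi_nd_n$, where
\[
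\Xi_n=(1-K)\one_{\{x_1\ge n\}}\Phi^{(n)}=-(1-K)\one_{\{x_1<n\}}\Phi^{(n)}.
\]
The first expression bounds $T_1^n\Xi_n$ in $\cH_\sigma$ and the second bounds it in $\cH_{-\sigma}$, uniformly in $n$. Hence $\norm{\one_{n'}\Xi_n}\le Ce^{-\sigma\eps|n-n'|}$, and $\norm{(1-K)v}_{L^2}\le C\norm d$ by Young's inequality. Lemma \ref{lem:BS} gives $\norm v_{L^2}\le C\norm d/\Im z$.

The injective maps $\Phi_{\theta'}(z)$ depend continuously on $(\theta',z)$. By compactness and the first identity in \eqref{eq:coc}, there is $R\in\N$ such that $|e|^2\le C\sum_{|n'-n|\le R}\norm{\one_{n'}\Phi^{(n)}e}^2$ for all $e\in\C^m$ and $n\in\Z$. On each of these columns, \eqref{eq:tel} shows that $v-\Phi^{(n)}c_n$ has norm at most $C\sum_{|n'-n|\le R}|d_{n'}|$. Taking $e=c_n$ and summing over $n$, we get $\norm c\le C\norm v_{L^2}+C\norm d$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $u\in L^2(\R^2)$ have compact support. There are holomorphic functions $p_0,p_1,p_2$ on $U$, whose values are scalars, row vectors and column vectors respectively, such that
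\[
\langle(\fL-z)^{-1}u,u\rangle=p_0(z)+p_1(z)\,\cG(z)\,p_2(z)
\]
whenever $z\in U$, $\Im z>0$ and $\cD(z)$ is invertible.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:FB}, $\sD R_0(z)u=\cR(z)(u,0,0)$ is holomorphic on $U$ with values in $\cH_\sigma\cap\cH_{-\sigma}$. So is $f=\eps M\sD R_0(z)u$. The function $(G_+-G_-)f$ lies in $\cN_\theta(z)$, and hence equals $\Phi_\theta p_2$ with $p_2=\ell_\theta(G_+-G_-)f$.

Let $c\in\ell^2$ solve $(\cD c)_0=p_2$ and $(\cD c)_n=0$ for $n\ne0$, so that $c_0=\cG p_2$. By \eqref{eq:tel}, $\Phi^{(n)}c_n$ equals $\Phi_\theta c_0$ for $n\ge0$ and $\Phi_\theta(c_0-p_2)$ for $n<0$. Consider
\[
v=G_-f+\Phi_\theta c_0=G_+f+\Phi_\theta(c_0-p_2).
\]
Since $\norm{\one_n\Phi^{(n)}c_n}\le C|c_n|$, the first expression is square integrable over $x_1>0$ and the second over $x_1<0$. Thus $v$ is the $L^2$-solution of $(1-K)v=f$. By \eqref{eq:res},
\[
\langle(\fL-z)^{-1}u,u\rangle=\langle R_0(z)u,u\rangle+\big\langle G_-f+\Phi_\theta\cG p_2,\ \chi\sD R_0(\bar z)u\big\rangle .
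\]
The last pairing is between $\cH$ and its dual $\cH_\sigma\cap\cH_{-\sigma}$, so this has the required form.
\end{proof}

\section{Absence of singular spectrum}\label{sec:ac}

To determine the spectral type we need a further condition on the slope. It holds for almost every $\alpha$.

\begin{assumption}\label{as:dio}
There are $c_\alpha,\tau>0$ with $|e^{2\pi in\alpha}-1|\ge c_\alpha|n|^{-\tau}$ for all $n\in\Z\setminus\{0\}$.
\end{assumption}

The following proposition is proved in Appendix \ref{app}. We write $B_r(E)$ for the open disc in $\C$ with centre $E$ and radius $r$.

\begin{prop}\label{prop:KAM}
Let Assumption \ref{as:dio} hold, and let $m\in\N$ and $\kappa>0$. There are $l\in\N$ and $\delta_0>0$ with the following property. Suppose that $A$ is as in Proposition \ref{prop:coc} (iii) on some open disc $U$, and that $I\subset U$ is compact. Then for all sufficiently small $\eta>0$ and all $E\in I$ there are holomorphic maps $W$ and $A_0$ on $B_{4\eta^\kappa}(E)$, with values in $C(\T,GL_m(\C))$ and $\C^{m\times m}$, such that
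\begin{gather*}
\norm{W(z,\theta)^{\pm1}}\le\eta^{-\kappa},\qquad \norm{A_0(z)}\le2,\\
\norm{W(z,\theta+\alpha)^{-1}A(z,\theta)W(z,\theta)-A_0(z)}\le\eta^4 .
\end{gather*}
\end{prop}

We shall repeatedly use a consequence of Cramer's rule: for $m\times m$ matrices $X$ and numbers $\lambda$ in bounded sets,
\begin{equation}\label{eq:cramer}
\norm{(\lambda-X)^{-1}}\le C\dist(\lambda,\spec X)^{-m}.
\end{equation}

Let $\zeta_0$ and $m$ be as in section \ref{sec:coc}, and put $\kappa=1/(100m^2)$. We take $l$ and $\delta_0$ from Proposition \ref{prop:KAM}, and then $\varrho$ and a small $\eps$ as in Proposition \ref{prop:coc}. We fix $\theta$ and set
\[
I=\{\Lambda-\eps^2\zeta:\zeta_0-\varrho\le\zeta\le\zeta_0+\varrho\}.
\]

\begin{lemma}\label{lem:G}
For small $\eta>0$ and all $E\in I$, the operator $\cD(E+i\eta)$ is invertible, and the following estimates hold.
\begin{enumerate}
\item[(i)] $\norm{\cG(E+i\eta)}\le C\eta^{-1+1/(2m)}$.
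\item[(ii)] There is a set $Z_\eta\subset\C$ of at most $C\eta^{-\kappa}|\log\eta|$ points such that
\[
\norm{\cG(E+i\eta)-\cG(E+2i\eta)}\le C\eta^{1/2}\quad\text{if }\dist(E,Z_\eta)\ge\eta^{1/(40m)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We cover $I$ by $O(\eta^{-\kappa})$ intervals $|E-E_1|\le\eta^\kappa$ with $E_1\in I$, and treat one of them. Apply Proposition \ref{prop:KAM} at $E_1$ and replace $A_0$ by a Taylor polynomial of degree $O(|\log\eta|)$. On $B_{2\eta^\kappa}(E_1)$ we then have $\norm{A_0}\le3$, and the error of the conjugation is at most $2\eta^4$.

Multiplication by $W(z,\theta+n\alpha)$ conjugates $\cD(z)$ to $\cD_0+O(\eta^4)$, where $(\cD_0c)_n=c_n-A_0(z)c_{n-1}$. Let $\Im z\ge\eta$. By Lemma \ref{lem:hyp}, $\cD_0$ is bounded below by $c\eta^{2\kappa}\Im z$. Since $\cD_0$ is the Fourier multiplier $1-\lambda^{-1}A_0(z)$ on the unit circle, this means that
\begin{equation}\label{eq:circle}
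\norm{(\lambda-A_0(z))^{-1}}\le\frac{C\eta^{-2\kappa}}{\Im z}\qquad(|\lambda|=1).
\end{equation}
Hence $\cD_0$ and $\cD(z)$ are invertible, and
\begin{equation}\label{eq:GP}
\cG(z)=W(z,\theta)P(z)W(z,\theta)^{-1}+O(\eta),\qquad P(z)=\frac1{2\pi i}\oint_{|\lambda|=1}(\lambda-A_0(z))^{-1}d\lambda .
\end{equation}

For $\Im z=\eta$ the integrand is bounded both by $C\eta^{-1-2\kappa}$ and by \eqref{eq:cramer}. Integrating the smaller of the two bounds gives $\norm{P(z)}\le C\eta^{-(1+2\kappa)(1-1/m)}$. Therefore $\norm{\cG(z)}\le C\eta^{-1+1/m-4\kappa}$, which implies (i).

For (ii), let $m'$ be the largest number of distinct eigenvalues of $A_0(z)$ as $z$ ranges over $\C$. The Hankel determinant $\det\big(\operatorname{tr}A_0(z)^{\nu+\nu'}\big)_{0\le\nu,\nu'<m'}$ is a polynomial in $z$ of degree $O(|\log\eta|)$. By Vandermonde's formula it is non-zero exactly when there are $m'$ distinct eigenvalues. We let $Z_\eta$ consist of the zeros of these polynomials, one polynomial for each interval of the cover.

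Put $\rho=\eta^{1/(40m)}$ and note that $\rho=o(\eta^{2\kappa})$. Suppose that $\dist(E,Z_\eta)\ge\rho$. On $B_\rho(E)$ the distinct eigenvalues of $A_0(z)$ are then holomorphic functions which never meet \cite[Section II.1]{Ka}. By \eqref{eq:circle}, on the connected set $B_\rho(E)\cap\{\Im z\ge\eta\}$ each of them stays either inside or outside the unit circle. We call it inner or outer accordingly. The Riesz projection of the inner eigenvalues extends $P$ holomorphically to all of $B_\rho(E)$.

Let $\mu$ be an inner and $\mu'$ an outer eigenvalue. At $z_1=E+i\rho/2$, the bound \eqref{eq:circle} gives $|\mu-\mu'|\ge c\eta^{2\kappa}\rho\ge\rho^2$. The function $\log(7/|\mu-\mu'|)$ is positive and harmonic on $B_\rho(E)$. By Harnack's inequality, on $B_{\rho/2}(E)$ it is at most nine times its value at $z_1$. Thus $|\mu-\mu'|\ge c\rho^{18}$ on $B_{\rho/2}(E)$.

Integrating the resolvent around the union of the discs of radius $c\rho^{18}/2$ about the inner eigenvalues, and using \eqref{eq:cramer}, we get $\norm P\le C\rho^{-18m}$ on $B_{\rho/2}(E)$. Cauchy's estimate gives
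\[
\norm{\partial_z(WPW^{-1})}\le C\eta^{-2\kappa}\rho^{-18m-1}\le C\rho^{-20m}=C\eta^{-1/2}\quad\text{on }B_{\rho/4}(E).
\]
Together with \eqref{eq:GP} this proves (ii).
\end{proof}

\begin{remark}
The proof only separates inner from outer eigenvalues, and eigenvalues of the same kind may be arbitrarily close. This matters because, for real coefficients, the waves attached to $k_j$ and $-k_j$ have the same dispersion to leading order.
\end{remark}

\begin{theorem}\label{thm:ac}
Let Assumptions \ref{as:coeff}--\ref{as:dio} hold and let $0<\delta<\beta$. For sufficiently small $\eps$ and all $\theta$, the restriction of $\fL$ to its spectral subspace for $[\Lambda_*,\Lambda-\delta\eps^2]$ is absolutely continuous.
\end{theorem}

\begin{proof}
Finitely many of the intervals $(\zeta_0-\varrho,\zeta_0+\varrho)$, with $\zeta_0\in[\delta,\beta]$, cover $[\delta,\beta+\delta']$ for some $\delta'>0$. By Theorem \ref{thm:loc} it is therefore enough to treat one interval $I$.

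Let $u\in L^2(\R^2)$ have compact support and let $\mu_u$ be its spectral measure. For $E\in I$ and small $\eta$, Lemma \ref{lem:rep} gives
\begin{equation}\label{eq:mu}
\mu_u([E-\eta,E+\eta])\le2\eta\,\Im\langle(\fL-E-i\eta)^{-1}u,u\rangle\le C\eta\big(1+\norm{\cG(E+i\eta)}\big).
\end{equation}
By Lemma \ref{lem:G} (i) this is at most $C\eta^{1/(2m)}$. Consequently the set $X_\eta=\{E\in I:\dist(E,Z_\eta)<\eta^{1/(40m)}\}$ satisfies
\[
\mu_u(X_\eta)\le C\eta^{-\kappa}|\log\eta|\;\eta^{1/(80m^2)}=C|\log\eta|\,\eta^{1/(400m^2)}.
\]
This is summable along $\eta=2^{-\nu}$. By the Borel-Cantelli lemma, $\mu_u$-almost every $E\in I$ lies in only finitely many of the sets $X_{2^{-\nu}}$. For such $E$, Lemma \ref{lem:G} (ii) shows that $\cG(E+i2^{-\nu})$ is bounded in $\nu$. Then \eqref{eq:mu} gives
\[
\limsup_{\eta\to0}\ \eta^{-1}\mu_u([E-\eta,E+\eta])<\infty .
\]
The singular part of a measure is carried by the set where this upper limit is infinite. Hence $\mu_u$ is absolutely continuous on $I$. Since compactly supported functions are dense, the theorem follows.
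\end{proof}

\begin{cor}\label{cor:dyn}
In the situation of Theorem \ref{thm:ac}, let $u$ belong to the spectral subspace for $[\Lambda_*,\Lambda-\delta\eps^2]$. Then
\[
\lim_{R\to\infty}\sup_{t\in\R}\norm{\one_{\{|y|>R\}}e^{-it\fL}u}=0,\qquad
\lim_{|t|\to\infty}\norm{\one_{\{|x_1|<R\}}e^{-it\fL}u}=0\quad\text{for all }R>0 .
\]
\end{cor}

\begin{proof}
For non-real $z$ and small $c>0$, the operator $R_0(z)\sD^*$ is bounded on $e^{\pm cy}L^2$, by a shift of the contour as in \eqref{eq:planch}. So \eqref{eq:res} shows that $\one_{\{|y|>R\}}(f(\fL)-f(\fL_0))\to0$ in norm when $f$ is a resolvent function. By density this extends to all $f\in C_0(\R)$. Choosing $f$ supported in the gap and equal to one on $[\Lambda_*,\Lambda-\delta\eps^2]$ gives the first limit. The functions $e^{-it\fL}u$ are bounded in $H^1$ and tend weakly to zero by the Riemann-Lebesgue lemma. They therefore tend to zero in $L^2_{\rm loc}$, and the second limit follows from the first.
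\end{proof}

Combining Theorems \ref{thm:loc} and \ref{thm:ac}, we arrive at our main result.

\begin{theorem}\label{thm:all}
Suppose that Assumptions \ref{as:coeff}--\ref{as:dio} are satisfied, that is:
\begin{enumerate}
\item[(i)] $\sa_0$ and $\sa_1$ are bounded, Hermitian and periodic, $\fL_0$ is uniformly elliptic, and $w\in C_c^\infty(\R)$ is real with integral one.
\item[(ii)] The upper edge $\Lambda$ of the gap $(\Lambda_0,\Lambda)$ is attained at finitely many quasi-momenta $k_j$, each a simple, non-degenerate minimum.
\item[(iii)] The number $\beta$ in \eqref{eq:beta} is positive.
\item[(iv)] The slope $\alpha$ is Diophantine, and $(k_{j'}-k_j)\cdot(1,\alpha)\notin2\pi(\Z+\alpha\Z)$ for $j\ne j'$. This holds for almost every $\alpha$.
\end{enumerate}
Let $\Lambda_*\in(\Lambda_0,\Lambda)$ and $0<\delta<\beta$. Then there is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$ and every position $\theta$ of the line. The spectrum of $\fL$ in $[\Lambda_*,\Lambda-\delta\eps^2]$ is non-empty and purely absolutely continuous. It lies above $\Lambda-(\beta+\delta)\eps^2$, and every point of $[\Lambda-\beta\eps^2,\Lambda]$ is within $\delta\eps^2$ of $\spec\fL$.
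\end{theorem}

\appendix

\section{Proof of Proposition \ref{prop:KAM}}\label{app}

We use the cancellation of resonances introduced in \cite{MP,El1} and extended to larger matrices in \cite{El2,Ch}. An analytic version with a parameter, under a transversality condition, is in \cite{WXYZ}. We give a full proof because we need finite smoothness, no transversality, and a threshold $\delta_0$ independent of the size of $U$.

Write $e(\theta)=e^{2\pi i\theta}$. For an integer $p$, to be chosen later, and $L\ge1$, put
\[
\norm F_L=\sum_{n\in\Z}\norm{\hat F(n)}\,(1+|n|/L)^{2mp}.
\]
This norm is submultiplicative, decreases in $L$ and dominates the supremum norm. All bounds below are uniform in $z$.

\begin{lemma}\label{lem:step}
There is $b=b(m,\tau)\ge2$ such that the following holds for $p\ge2b$ and $L\ge L_0(m,\tau,c_\alpha,p)$. Let $A(z)$ and $F(z,\cdot)$ be holomorphic on $B_r(E)$, where $A$ is independent of $\theta$, and suppose that $\norm{A^{\pm1}}\le a\le2$ and $\norm F_L\le L^{-p}$. Put $L_+=L^{3/2}$. Then there are holomorphic $W$, $A_+$, $F_+$ on $B_{rL^{-b}}(E)$, with $A_+$ independent of $\theta$, such that
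\begin{gather*}
W(\theta+\alpha)^{-1}\big(A+F(\theta)\big)W(\theta)=A_++F_+(\theta),\\
\norm{W(\theta)^{\pm1}}\le L^b,\qquad \norm{A_+^{\pm1}}\le a+L^{-1},\qquad \norm{F_+}_{L_+}\le L_+^{-p}.
\end{gather*}
\end{lemma}

\begin{proof}
Exponents written as $O(1)$ depend only on $m$ and $\tau$. Constants depending on $p$ or $c_\alpha$ are absorbed by taking $L$ large. To \emph{shrink the disc} means to divide its radius by $L^{O(1)}$. By Cauchy's estimate, this makes the oscillation of a holomorphic function of size $L^{O(1)}$ smaller than any prescribed $L^{-O(1)}$.

We first sort the resonances. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $A(E)$; their moduli are at least $1/2$. Put $d=L^{-2\tau-1}$ and $N_t=L^{1+t/(2m)}$ for $t=0,\dots,m$. In the $t$-th graph on $\{1,\dots,m\}$, join $j$ and $j'$ if $|\mu_j-e(n\alpha)\mu_{j'}|\le d$ for some $|n|\le N_t$. These graphs increase with $t$, so for some $t<m$ the $t$-th and the $(t+1)$-st have the same components. Fix this $t$ and put $N=N_{t+1}/2$.

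Following paths in the $t$-th graph, we find integers $|n_j|\le mN_t$ such that, within each component, the numbers $\mu_j'=e(-n_j\alpha)\mu_j$ lie within $md$ of one eigenvalue. We claim that
\begin{equation}\label{eq:nonres}
|\mu_j'-e(n\alpha)\mu_{j'}'|\ge d\qquad(0<|n|\le N).
\end{equation}
If $j$ and $j'$ are in the same component, the left hand side is at least $\frac12c_\alpha L^{-2\tau}-2md\ge d$. Otherwise \eqref{eq:nonres} holds because $|n+n_j-n_{j'}|\le N_{t+1}$. Taking $n=n_{j'}-n_j$ in \eqref{eq:nonres}, we also get $|\mu_j-\mu_{j'}|\ge d$ whenever $n_j\ne n_{j'}$.

Next we remove the resonances. Using \eqref{eq:cramer}, shrink the disc so that $(\lambda-A(z))^{-1}$ exists and has norm $L^{O(1)}$ for $\lambda$ outside the discs $B_{d/4}(\mu_j)$. For each value $\nu$ of the $n_j$, let $P_\nu(z)$ be the Riesz projection of $A(z)$ for the union of the discs with $n_j=\nu$. Its norm is $L^{O(1)}$. Choose an orthonormal basis of the range of each $P_\nu(E)$, apply $P_\nu(z)$ to it, and let $S(z)$ be the matrix with all these vectors as columns. Then $\norm{S(E)^{\pm1}}\le L^{O(1)}$, and after shrinking the disc the same holds for $S(z)$.

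The matrix $S^{-1}AS$ is block diagonal. Let $\Theta(\theta)$ be multiplication by $e(\nu\theta)$ on the block with index $\nu$, and put $W_0=S\Theta$. Then
\[
A'=W_0(\theta+\alpha)^{-1}AW_0(\theta)=\Theta(-\alpha)S^{-1}AS
\]
is independent of $\theta$, and each of its eigenvalues is within $d/4$ of some $\mu_j'$. At $z=E$ its blocks are, up to unimodular factors, restrictions of $A(E)$ to invariant subspaces, written in orthonormal bases. Hence $\norm{A'(E)^{\pm1}}\le a$. We shrink the disc once more so that $\norm{A'(z)-A'(E)}\le L^{-2}$. Since $|n_j|\le mN_t$ and $N_t\ge L$, the function $F'=W_0(\cdot+\alpha)^{-1}FW_0$ satisfies $\norm{F'}_{N_t}\le L^{O(1)-p}$.

Finally we remove the non-resonant modes. For $0<|n|\le N$, the map $X\mapsto e(n\alpha)XA'-A'X$ has eigenvalues of modulus at least $d/2$, by \eqref{eq:nonres}. Its inverse has norm $L^{O(1)}$ by \eqref{eq:cramer} in dimension $m^2$. So there is a holomorphic $Y$ with $\norm Y_{N_t}\le L^{O(1)-p}$ and
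\[
Y(\theta+\alpha)A'-A'Y(\theta)=\sum_{0<|n|\le N}\hat F'(n)e(n\theta).
\]
Set $W=W_0(1+Y)$ and $A_+=A'+\hat F'(0)$. Then $F_+$ is the sum of the tail $\sum_{|n|>N}\hat F'(n)e(n\theta)$ and of terms which are at least quadratic in $(F',Y)$. The latter have $\norm\cdot_{N_t}$-norm at most $L^{O(1)-2p}$. For $|n|>N$ we have
\[
\frac{1+|n|/L_+}{1+|n|/N_t}\le\frac{2N_t}N=4L^{-1/(2m)},
\]
so the tail has $\norm\cdot_{L_+}$-norm at most $4^{2mp}L^{-p}\norm{F'}_{N_t}$. Altogether $\norm{F_+}_{L_+}\le L^{O(1)-2p}$.

Choose $b\ge2$ larger than all exponents $O(1)$ that have occurred, including the one for the total shrinking of the disc. For $p\ge2b$ we get $\norm{F_+}_{L_+}\le L^{-3p/2}$ and $\norm{A_+-A'(E)}\le2L^{-2}$. This implies the stated bounds.
\end{proof}

We can now prove Proposition \ref{prop:KAM}. Fix $p\ge2b$ with $12b/p<\kappa$. Put $L_\nu=L_0^{(3/2)^\nu}$, where $L_0$ is so large that Lemma \ref{lem:step} applies and $\sum_\nu L_\nu^{-1}\le1$. Let $l=2mp+2$, and choose $\delta_0$ such that $\norm F_{C^l}\le\delta_0$ implies $\norm F_{L_0}\le L_0^{-p}$.

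Let $r$ be the distance from $I$ to the boundary of $U$, and let $E\in I$. Starting on $B_r(E)$ from the constant matrix $A_*$, the perturbation $A-A_*$ and $a=1$, we can apply Lemma \ref{lem:step} with $L=L_0,L_1,\dots$ in turn. We stop at the first $\nu$ with $L_\nu^{-p}\le\eta^4$. For small $\eta$ we have $L_\nu\le\eta^{-6/p}$, and hence
\[
\prod_{\nu'<\nu}L_{\nu'}^{\,b}\le L_\nu^{2b}\le\eta^{-12b/p}.
\]
The product of the conjugations and its inverse are therefore bounded by $\eta^{-\kappa}$. They are defined on a disc of radius at least $r\eta^{12b/p}$, which exceeds $4\eta^\kappa$ for small $\eta$. The constant part has norm at most $2$ and the remainder has norm at most $\eta^4$, as required. \qed

\end{document}
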